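\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}

\title{Optimal factorization scales in QED Drell-Yan-like processes
at every order in $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The factorization scale for initial state radiation in $e^+e^-$ annihilation
is optimized analytically at every order $\alpha^n$, with photons and electron
pairs included. The optimal scale obeys $\mu_n^2\to s\,e^{(n-7)/6}$ at
$z=s'/s\to1$ and $\mu_n^2\propto sz^{1-\rho_n}$ at $z\to0$, with explicit
exponents $\rho_n$. No single scale is optimal in all orders. A prescription
based on one-loop input is shown to be asymptotically more accurate than any
single scale at both ends of the spectrum. For radiative return to small $z$,
scale variation by a factor of 2 fails for every central scale. Variation
around $\sqrt s$ by the factor $2/\sqrt z$ covers the first missing term in
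each order, and this power of $z$ cannot be reduced.
\end{abstract}

\section{Introduction}

Measurements at future $e^+e^-$ colliders will require initial state radiation
(ISR) corrections well beyond the second order. The structure function
method~\cite{KF} arranges them in powers of
\begin{equation}
L=\ln\frac{\mu_F^2}{m^2},
\end{equation}
where $m$ is the electron mass and $\mu_F$ is the factorization scale. In the
order $\alpha^n$, the terms with $L^n$, $L^{n-1}$ and $L^{n-2}$ are the leading
(LL), next-to-leading (NLL) and next-to-next-to-leading (NNLL) logarithms. A
truncated result depends on $\mu_F$. One therefore has to choose this scale
and to estimate what has been left out.

For annihilation into a photon or $Z$ boson of squared mass $s'=sz$, the
second order is known completely~\cite{BNB,BDRS}. Logarithmic terms of higher
orders were calculated in~\cite{ABDS,AV24}, and the parton densities are
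available at NLL~\cite{BCFS} and NNLO~\cite{Stahl,SS,FS}. Arbuzov, Voznaya and
Sadouski~\cite{AVS} compared the scales $\mu_F^2=s$, $sz$ and $s/e$ numerically
in the first two orders. They found that $s/e$ is usually the best of the three
at LL, whereas $sz$ does better at NLL. They also observed that variation of
$\mu_F$ by a factor of 2 underestimates the missing terms when radiative return
is important. Further tables, a modified exponentiation and a new subtraction
scheme are given in~\cite{AV26}. To our knowledge, the optimal scale has not
been determined for a general order.

The next Section begins by reducing the problem to two invariants per order.
Its three parts then treat the differential distribution, the total cross
section and the uncertainty estimates. Section~3 discusses the results and
their limits. The published input and the lowest-order residues are collected
in the Appendix.

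The main results are the all-order laws (\ref{soft}) and (\ref{smallz}), the
prescription (\ref{star}), and the variation band (\ref{band}). We work in QED
with one lepton flavour and neglect powers of $m^2/s'$. Limits in $z$ are taken
coefficient by coefficient, at a fixed but arbitrary order $n$. Numbers are
either quoted from the cited tables or obtained by substitution into the
displayed formulae.

\section{Optimal factorization scales}

The conventional scale is the mass of the produced system, $\mu_F^2=sz$. The
method of fastest apparent convergence (FAC)~\cite{Grunberg} requires the last
included correction to vanish. The principle of minimal sensitivity
(PMS)~\cite{Stevenson} requires the truncated result to be stationary. For the
QCD Drell-Yan process, scales have also been fixed by matching collinear
logarithms~\cite{Maltoni} and by absorbing the small-$x$ logarithm of the first
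correction~\cite{OMR}. We first relate FAC and PMS in the present problem.

Put $a=\alpha/2\pi$ and $t=\ln(sz/m^2)$, and write
\begin{equation}
\frac{d\sigma}{ds'}=\frac{\sigma^{(0)}(s')}{s}R,\qquad
R=\delta(1-z)+\sum_{n\ge1}a^nR_n,\qquad
R_n=\sum_{l=0}^nc_{nl}(z)t^l=\sum_{l=0}^n\hat c_{nl}L^l .
\end{equation}
Here $L=t+\xi$ with $\xi=\ln(\mu_F^2/sz)$. Since $R_n$ does not depend on $\xi$,
we have $d\hat c_{nl}/d\xi=-(l+1)\hat c_{n,l+1}$. The derivative of a truncated
sum telescopes:
\begin{equation}\label{tele}
\frac{d}{d\xi}\sum_{l=n-j}^{n}\hat c_{nl}L^l=(n-j)\,\hat c_{n,n-j}L^{n-j-1}.
\end{equation}
Thus FAC and PMS give the same scales at N$^j$LL accuracy for all $1\le j<n$.

For $c_{nn}\neq0$ define the optimal scale $\mu_n$ and a second invariant
$w_n^2$, which can have either sign, by
\begin{equation}\label{inv}
\ln\frac{\mu_n^2}{sz}=\frac{c_{n,n-1}}{n\,c_{nn}},\qquad
w_n^2=\ln^2\frac{\mu_n^2}{sz}-\frac{2c_{n,n-2}}{n(n-1)c_{nn}} .
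\end{equation}
Substitution of $t=L-\xi$ gives
\begin{equation}\label{hat}
\hat c_{n,n-1}=-n\,c_{nn}u_n,\qquad
\hat c_{n,n-2}=\binom n2c_{nn}\,(u_n^2-w_n^2),\qquad
u_n=\ln\frac{\mu_F^2}{\mu_n^2}.
\end{equation}
These are the first terms missed by the LL and NLL approximations. The scale
$\mu_n$ removes the first of them. If $w_n^2>0$, the second is removed at
$u_n=\pm w_n$, and its modulus has a local \emph{maximum} at the FAC/PMS scale.

To calculate the invariants we take moments $\int_0^1dz\,z^{N-1}(\ldots)$ at
fixed $t$. The $\overline{\rm MS}$ coupling at the scale $s'$ satisfies
$da_t/dt=ba_t^2+b_1a_t^3+\ldots$ with $b=2/3$, $b_1=1$, and equals
$a+O(a^3)$ at $t=0$. With $\Sigma=D_{ee}+D_{\bar ee}$,
$V=D_{ee}-D_{\bar ee}$ and $G=a_tD_{\gamma e}$, the factorization formula is
\begin{equation}\label{master}
R=\tfrac12(\Sigma^2+V^2)(1+a_tC_e)+2C_\gamma\Sigma G+\ldots
\end{equation}
The dots stand for coefficient functions of two and more loops. The functions
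$C_{e,\gamma}$, the kernels and the initial conditions are listed in the Appendix.

The vector $F$ of products $D_{ie}D_{j\bar e}$ obeys
$dF/dt=(a_tM_0+a_t^2M_1+\ldots)F$, where
$(M_p)_{ij,kl}=P^{(p)}_{ik}\delta_{jl}+\delta_{ik}P^{(p)}_{jl}$. Let
$F(0)=F_0+aF_1+\ldots$, and write (\ref{master}) as $R=(H_0+a_tH_1+\ldots)F$.
For any constant row vector $v$,
\[
\frac{d}{dt}\,(a_t^j\,vF)=a_t^{j+1}v(M_0+jb)F+a_t^{j+2}v(M_1+jb_1)F+\ldots
\]
Repeated differentiation at $t=0$ gives, with
$\Pi_{i,k}=\prod_{j=i}^{k-1}(M_0+jb)$,
\begin{align}\label{closed}
n!\,c_{nn}&=H_0\Pi_{0,n}F_0,\nonumber\\
(n-1)!\,c_{n,n-1}&=H_0\Pi_{0,n-1}F_1+H_1\Pi_{1,n}F_0
+\sum_{j=0}^{n-2}H_0\Pi_{0,j}(M_1+jb_1)\Pi_{j+2,n}F_0 .
\end{align}
This is a closed form of the iterative solution used in~\cite{ABDS,AV24}.
After Mellin inversion it determines $\mu_n$ for any $n$ and $z$. At both ends
of the spectrum the inversion can be done for all $n$ at once.

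\subsection{Optimal scales in the differential distribution}

\paragraph{Soft region.}
Let $X=-\ln(1-z)$ and $\ell=\ln N+\gamma_E$. At large $N$ the mixing of partons
is power suppressed. Then $\ln R$ is the sum of three terms: twice the integral
of the non-singlet kernel, twice the logarithm of the initial condition, and
the logarithm of the coefficient function.

The kernel is linear in $\ell$ through three loops~\cite{MVV}. The logarithm of
the coefficient function is $a_t[4\ell^2+O(1)]+a_t^2O(\ell^3)$~\cite{thr}. The
most singular term of $c_{20}$ is $\frac{16}3\ln^2(1-z)/(1-z)$, which is due to
pairs~\cite{BDRS}. Together with (\ref{largeN}), these facts give
\begin{equation}\label{lnR}
\ln R=-4a\ell\,(t-1)+a^2\Bigl(\frac83\,\ell^2t-\frac{16}{9}\,\ell^3\Bigr)+\ldots
\end{equation}
An omitted term $a^kt^{k-j}\ell^p$ has $p\le k-1$ if $j=0,1$, and $p\le k$ if
$j=2$. Exponentiation therefore yields
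\begin{align}
c_{nn}&=\frac{(-4\ell)^n}{n!}+O(\ell^{n-1}),\nonumber\\
c_{n,n-1}&=\frac{(-4\ell)^n}{(n-1)!}\Bigl(-1+\frac{n-1}6\Bigr)+O(\ell^{n-1}),
\label{softc}\\
c_{n,n-2}&=-\frac{\ell}{9}\,\frac{(-4\ell)^n}{(n-2)!}+O(\ell^{n}).\nonumber
\end{align}
The moment $\ell^p$ corresponds to $-pX^{p-1}/(1-z)$, up to lower powers of $X$.
Hence
\begin{equation}\label{soft}
\ln\frac{\mu_n^2}{s}=\frac{n-7}{6}+O\Bigl(\frac1X\Bigr),\qquad
w_n^2=\frac{2(n+1)}{9n}\,X+O(1).
\end{equation}
The scale $s/e$ is the case $n=1$. Soft pairs raise the optimal $\mu_F^2$ by
the factor $e^{1/6}$ in each further order.

\paragraph{Small $z$.}
Let $Y=\ln(1/z)$, $\omega=N-1$ and $k=\lfloor n/2\rfloor$ for $n\ge2$. A pole
$\omega^{-p}$ corresponds to $Y^{p-1}/[(p-1)!\,z]$. All other singularities
give terms suppressed by a power of $z$. The known non-singlet double
logarithms~\cite{BRV} are of this suppressed type.

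The one-loop photon kernel $-b$ cancels against the running of the factor
$a_t$ in $G$. Keeping only the leading terms in $\omega$, we obtain
\begin{equation}\label{red}
\Sigma'=\frac43\,G,\qquad G'=\frac{2a_t^2}{\omega}\,\Sigma,\qquad
\Sigma(0)=1,\qquad G(0)=\frac{4a^2}{\omega^2},
\end{equation}
where the prime denotes $d/dt$. The double pole in $G(0)$ is the
Weizs\"acker-Williams logarithm~\cite{Budnev}. It expresses the fact that the
photon virtuality starts at $x^2m^2$.

We now show that (\ref{red}) gives the highest pole of each LL, NLL and NNLL
coefficient. Assign weight 1 to $t$ and to $1/\omega$, and weight $-3/2$ to $a$.
For $a_t=a$ the system is homogeneous, with $\Sigma$ of weight 0 and $G$ of
weight $-1$. Every omitted ingredient is a correction of negative relative
weight, and these weights add when the equations are iterated. The pole orders
in the Appendix give the following bounds.
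\begin{center}
\begin{tabular}{lc}
\hline
correction, with its relative size & weight\\
\hline
one-loop running, $abt$ & $-1/2$\\
two-loop running, $a^2t$ & $-2$\\
subleading terms in $\omega$ of $A$, $B$, $d_\gamma$ & $\le-1$\\
$aPt$, $ad_e$, $aC_e$, $aA^{(1)}$, $aB^{(1)}/B$ & $\le-3/2$\\
$C_\gamma G$; diagonal two-loop kernels, $a^2t/\omega$ & $\le-1$\\
three-loop kernels, $a^3t/\omega^2$, $a^2/\omega^2$, $a^2/\omega$ & $\le-1$\\
two-loop initial conditions, $a^2/\omega$, $a\omega$ & $\le-2$\\
two-loop coefficient functions, $a^2/\omega$, $aG/\omega$, $G^2/\omega$ & $\le-1$\\
\hline
\end{tabular}
\end{center}
Higher-loop input does not enter $c_{nl}$ for $l\ge n-2$, and $V$ has no pole.
A term $a^nt^l\omega^{-p}$ has weight $l+p-3n/2$. For even $n$ the highest
weight is 0, and it comes from (\ref{red}) with a fixed coupling. For odd $n$
it is $-1/2$, and it comes from exactly one insertion of $abt$. In both cases
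$l+p\le n+k$, and the terms with equality are those of $\frac12\Sigma^2$ with
\begin{equation}
\Sigma''=\lambda^2(1+2\epsilon t)\Sigma,\qquad \Sigma(0)=1,\quad
\Sigma'(0)=\frac{2\lambda^2}{\omega},\qquad
\lambda^2=\frac{8a^2}{3\omega},\quad\epsilon=ab,
\end{equation}
taken to first order in $\epsilon$.

The solution is $\Sigma=\phi+2\lambda^2\psi/\omega$, where
\begin{align*}
\phi&=\cosh\lambda t+\frac\epsilon2\Bigl[\Bigl(\lambda t^2+\frac1\lambda\Bigr)
\sinh\lambda t-t\cosh\lambda t\Bigr],\\
\psi&=\frac{\sinh\lambda t}{\lambda}
+\frac\epsilon2\Bigl[t^2\cosh\lambda t-\frac t\lambda\sinh\lambda t\Bigr].
\end{align*}
With $y=2\lambda t$, so that $y^2=32a^2t^2/(3\omega)$, its square is
\begin{align}\label{gen}
\frac{\Sigma^2}2={}&\frac{1+\cosh y}4
+\frac{\epsilon t}8\Bigl[\Bigl(y+\frac4y\Bigr)\sinh y-2\cosh y-2\Bigr]\nonumber\\
&+\frac1{\omega t}\Bigl\{\frac{y\sinh y}2
+\frac{\epsilon t}4\bigl[(y^2+2)\cosh y-2y\sinh y-2\bigr]\Bigr\}\\
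&+\frac{y^2}{\omega^2t^2}\Bigl\{\frac{\cosh y-1}4
+\frac{\epsilon t}8\bigl[y\sinh y-2\cosh y+2\bigr]\Bigr\}.\nonumber
\end{align}
The three lines are the LL, NLL and NNLL terms. Extracting the coefficient of
$y^{2k}$, we find for $j=0,1,2$
\begin{equation}\label{cz}
z\,c_{n,n-j}=\Bigl(\frac{32}3\Bigr)^kT_{nj}\,\frac{Y^{k+j-1}}{(k+j-1)!}
+O(Y^{k+j-2}).
\end{equation}
The constants are as follows, with $q=n^2-3n+4$.
\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{lccc}
\hline
 & $T_{n0}$ & $T_{n1}$ & $T_{n2}$ for $n\ge4$\\
\hline
$n$ even & $\dfrac1{4\,n!}$ & $\dfrac1{2(n-1)!}$ & $\dfrac1{4(n-2)!}$\\
$n$ odd & $\dfrac{bq}{8\,n!}$ & $\dfrac{b(n-2)(n-3)}{4(n-1)!}$ &
$\dfrac{b(n-5)}{8(n-3)!}$\\[1ex]
\hline
\end{tabular}
\end{center}
In addition, $T_{22}=T_{32}=0$. The leading terms $c_{33}\simeq16/(27z)$ and
$c_{44}\simeq32Y/(27z)$ agree with the explicit functions of~\cite{AV24}.

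Inserting (\ref{cz}) into (\ref{inv}) gives
\begin{equation}\label{smallz}
\ln\frac{\mu_n^2}{sz}=\rho_nY+O(1),\qquad
\rho_n=\begin{cases}\dfrac4n,& n\ \text{even},\\[2ex]
\dfrac{4(n-2)(n-3)}{(n-1)\,q},& n\ \text{odd}.\end{cases}
\end{equation}
For $n=2,\ldots,7$ the exponents are $2,\,0,\,1,\,\frac37,\,\frac23,\,\frac5{12}$.
For all $n\ge4$ one has $0<\rho_n\le1$ and $w_n^2=\theta_nY^2+O(Y)$, where
\begin{equation}
\theta_n=\frac{8(n+4)}{n^2(n+2)}\quad(n\ \text{even}),\qquad
\theta_n=\rho_n^2-\frac{8(n-2)(n-5)}{(n^2-1)\,q}\quad(n\ \text{odd}).
\end{equation}
These values satisfy $0<\theta_n<1$. For odd $n$, positivity follows from
$(n-3)^2>(n-1)(n-5)$ and $(n-2)(n+1)\ge q$.

The extreme exponents belong to $n=2$ and $n=3$. For these orders the Appendix
gives the constants as well. With $K=4\zeta_2-1$,
\begin{align}\label{n23}
\mu_2^2&\simeq e^{-4/3}\,\frac sz, & w_2^2&=4Y^2-6Y+O(1),\nonumber\\
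\mu_3^2&\simeq e^{103/24-3\zeta_2}\,sz\approx0.53\,sz, & w_3^2&=-6KY+O(1).
\end{align}

Equations (\ref{hat}) and (\ref{n23}) explain the observations of~\cite{AVS}.
At LL the scale $sz$ misses the second-order optimum by $2Y$. At NLL, however,
$\hat c_{20}$ has a zero at $\mu_F^2\simeq e^{1/6}sz$, while the FAC/PMS scale
gives the largest error between its two zeros.

\paragraph{Limits of a single scale.}
Let $\mu_F(z)$ be any scale that is the same in all orders.
\begin{enumerate}
\item At $z\to1$, Eq.~(\ref{soft}) allows $u_n\to0$ for at most one $n$.
\item At $z\to0$ we have $u_3-u_2=2Y+O(1)$, so
$\max(|u_2|,|u_3|)\ge Y-O(1)$.
\item At $z\to0$, the NLL error $u_3^2-w_3^2$ is small compared with $Y^2$ only
if $|\xi|\ll Y$. But then
$u_4^2-w_4^2\simeq(\rho_4^2-\theta_4)Y^2=Y^2/3$. Hence the NLL error is of order
$Y^2$ or larger in the third or the fourth order.
\end{enumerate}

\paragraph{A prescription for all orders.}
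These obstacles disappear when photons, non-singlet pairs and singlet pairs
have separate scales. Put $L_s=\ln(s/m^2)$ and $a_\tau=a/(1-ab\tau)$, expanded
in $a$, and define
\begin{align}\label{star}
R^\star&=e^{E}+\tfrac12(\Sigma_\star^2-V_\star^2),\\
E&=2\int_0^1dx\,(x^{N-1}-1)\frac{1+x^2}{1-x}
\Bigl[a(L_s-1)+\int_0^{L_s+2\ln(1-x)}(a_\tau-a)\,d\tau\Bigr].\nonumber
\end{align}
Here $\Sigma_\star$ and $V_\star$ are evolved with the \emph{one-loop} kernels
and coupling up to $\mu_F^2=sz$, starting from $\Sigma_\star=V_\star=1$ and
$D_{\gamma e}=a\,d_\gamma$. The first term of $R^\star$ is inverted at fixed
$L_s$ and the second at fixed $t$.

The ingredients are classical. They are the logarithm $L_s-1$~\cite{KF}, the
coupling at the transverse momentum of a soft emission~\cite{Amati,thr}, and
the equivalent photon spectrum~\cite{Budnev}. What we establish is the accuracy
of their combination in every order.

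By construction $c^\star_{nn}=c_{nn}$, and $R_1^\star=R_1$ for $z<1$. At large
$N$ the second term of (\ref{star}) is power suppressed. In the first term we use
\[
\int_0^1dx\,(x^{N-1}-1)\frac{1+x^2}{1-x}\ln^j(1-x)
=\frac{2(-\ell)^{j+1}}{j+1}+O(\ell^j).
\]
It shows that $E$ has the form (\ref{lnR}), with the same bounds on the omitted
terms. So $R^\star$ satisfies (\ref{softc}).

At $\omega=0$ the term $e^E$ is regular. The second term contains the whole
system (\ref{red}), and its remaining ingredients have weight at most $-1$. So
$R^\star$ also satisfies (\ref{cz}). Consequently, for every $n\ge2$,
\begin{equation}\label{acc}
\frac{c^\star_{n,n-1}-c_{n,n-1}}{c_{nn}}=
\begin{cases}O(1/X),&z\to1,\\O(1),&z\to0,\end{cases}\qquad
\frac{c^\star_{n,n-2}-c_{n,n-2}}{c_{nn}}=
\begin{cases}O(1),&z\to1,\\O(Y),&z\to0.\end{cases}
\end{equation}
This gains one power of the endpoint logarithm over each of the bounds 1--3.
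Bound 3 applies even when the single-scale calculation uses the full NLL input.

\subsection{Optimal scales in the total cross section}

For a total cross section, the coefficients at $\mu_F^2=s$ are integrated with
$\sigma^{(0)}(sz)$. Equations (\ref{tele})--(\ref{hat}) then hold with $s$ in
place of $sz$.

For a tight cut $z>z_{\min}$ and a smooth Born cross section, $\ell$ in
(\ref{softc}) is replaced by $X=-\ln(1-z_{\min})$. The limit of $\mu_n$ is again
(\ref{soft}), and $w_n^2=2X/9+O(1)$.

At the $Z$ peak the terms of relative order $1/X$ matter, but they can be kept.
At large $N$, Eq.~(\ref{closed}) becomes scalar. With $P=\frac32-2\ell$ it gives
\begin{align*}
c_{11}&=2P, & c_{10}&=K-2P,\\
c_{22}&=P(2P+b), & c_{21}&=2P(K-2P)+U,\\
c_{33}&=\tfrac23P(2P+b)(P+b), & c_{32}&=(K-2P)c_{22}+(2P+b)U+P,
\end{align*}
where
$U=bC_e+2P^{(1)}=\frac23P^2-\frac{38}9P-\frac1{12}-\frac{10}3\zeta_2+12\zeta_3$.
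The moment $e^{-\eta\ell}$ corresponds to
$\eta(1-z)^{\eta-1}e^{-\gamma_E\eta}/\Gamma(1+\eta)$. Integration with the
Breit-Wigner shape gives, up to power corrections in $\Gamma_Z/M_Z$,
\begin{equation}
\langle e^{-\eta\ell}\rangle=\Bigl(\frac{\Gamma_Z}{M_Z}\Bigr)^\eta
\frac{e^{-\gamma_E\eta}}{\Gamma(1+\eta)}\,\frac{\pi\eta/2}{\sin(\pi\eta/2)} .
\end{equation}
The first three cumulants of $P$ are thus
$\frac32-2\ln(M_Z/\Gamma_Z)=-5.70$, $-2\zeta_2$ and $16\zeta_3$. They lead to
\[
\ln(\mu_n^2/s)=-1.49,\ -1.17,\ -0.73\qquad(n=1,2,3).
\]
The full numerical integrals in Table~A1 of~\cite{AV26} correspond to $-1.48$,
$-1.15$ and $-0.69$. So the rise of the optimal scale with the order is already
present at the $Z$ peak.

If the integral is dominated by the return to a narrow resonance of mass $M$,
the small-$z$ results apply with $z=M^2/s$. If $\sigma^{(0)}\propto1/s'$ and
$z_{\min}\to0$, then
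$\int_{z_{\min}}^1dz\,Y^p/z^2\simeq\ln^p(1/z_{\min})/z_{\min}$. The same
$\rho_n$ and $\theta_n$ then apply with $z=z_{\min}$.

As an example, consider the return to the $Z$ at $\sqrt s=3$~TeV, where
$t=24.18$ and $Y=6.99$. Up to terms suppressed by a power of $z$,
\begin{align}\label{R2}
\tfrac34\,zR_2&=t^2+\Bigl(4Y-\frac83\Bigr)t+\frac23Y-\frac{10}9-4\zeta_2,\\
\tfrac34\,zR_2^\star&=t^2+\Bigl(4Y-\frac{19}3\Bigr)t .\nonumber
\end{align}
The constant $-\frac{10}9-4\zeta_2$ is read off from the function $c_{20}$
of~\cite{AVS}. The other terms are derived in the Appendix, and the $Y^2$ and
$Y$ terms that they imply at $\mu_F^2=s$ agree with that function. The relative
errors with respect to (\ref{R2}) are as follows.
\begin{center}
\begin{tabular}{lcccc}
\hline
$\mu_F^2$ & $s$ & $s/e$ & $sz$ & $\mu_2^2$\\
\hline
LL & $-19\%$ & $-24\%$ & $-51\%$ & $+14\%$\\
NLL & $+11\%$ & $+10\%$ & $+0.3\%$ & $+14\%$\\
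\hline
\end{tabular}
\end{center}
The error of $R_2^\star$ is $-7\%$. With one-loop input only, it is smaller than
every entry of the table except the NLL one at $sz$.

\subsection{Uncertainties due to scale variation}

Let $L$ be shifted by $\pm r$, where $r=\ln4$ for a factor of 2 in $\mu_F$. In
this part we take the leading term at large $L$ and fixed $z$. The LL result
changes by $\pm nr\,c_{nn}L^{n-1}$. By (\ref{tele}) and (\ref{hat}), the NLL
result changes by
\begin{equation}\label{shift}
-\binom n2c_{nn}L^{n-2}\,(r^2\pm2u_nr).
\end{equation}
As in~\cite{AVS}, let $\Delta_n$ be the modulus of the first missing term, and
let $\delta_n$ be the mean modulus of the two changes. Then
\begin{equation}\label{ratio}
\frac{\Delta_n^{\rm LL}}{\delta_n^{\rm LL}}=\frac{|u_n|}{r},\qquad
\frac{\Delta_n^{\rm NLL}}{\delta_n^{\rm NLL}}
=\frac{|u_n^2-w_n^2|}{r\max(2|u_n|,r)} .
\end{equation}
For $n=2$ these relations have no $1/L$ corrections.

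It follows that a fixed variation factor fails at small $z$ for \emph{every}
central scale. At LL, bound 2 shows that the ratio is at least $[Y-O(1)]/r$ in
the second or the third order. At NLL, $w_3^2$ is negative and
$u_3^2+|w_3^2|\ge2|u_3|\,|w_3|$. The third-order ratio is therefore at least
$|w_3|/r\simeq\sqrt{6KY}/r$. For $\mu_F^2=s$, the second-order NLL ratio itself
grows as $3Y/(2r)$. By (\ref{soft}), there is also a slowly growing
underestimate at NLL for $z\to1$, when $\mu_F^2/s$ is fixed.

For radiative return we propose the band
\begin{equation}\label{band}
\frac{\sqrt{sz}}2\le\mu_F\le2\sqrt{\frac sz},
\end{equation}
with the uncertainty defined as the largest deviation from the result at
$\mu_F=\sqrt s$. It reduces to the usual interval at $z=1$.

\emph{For each $n$ and all sufficiently small $z$, this uncertainty exceeds the
first missing term at both LL and NLL.} To prove this, note that now
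$r=Y+\ln4$, and at the central scale
\[
u_1=1,\qquad u_2\simeq\tfrac43-Y,\qquad u_3\simeq Y+0.643,\qquad
u_n=(1-\rho_n)Y+O(1)\quad(n\ge4).
\]
In every case $|u_n|<r$, which proves the LL statement. By (\ref{shift}), the
NLL statement follows from
\[
|u_n^2-w_n^2|<r^2+2|u_n|r .
\]
For $n\ne3$ we have $w_n^2>0$ and $|u_n|<r$, so it is enough that
$w_n<r+|u_n|$. For $n=2$ this reads $2Y-\frac32<2Y+\ln4-\frac43$, up to terms
that vanish at large $Y$. For $n\ge4$ it follows from $\theta_n<1$. For $n=3$
the two sides of the inequality behave as $Y^2$ and $3Y^2$. This completes the
proof.

The power of $z$ is sharp. By bound 2, a variation factor proportional to
$z^{-\kappa/2}$ with $\kappa<1$ fails at LL for any central scale.

For the $Z$ return at 3~TeV, Eq.~(\ref{R2}) gives a missing NNLL term of 131 in
units of $c_{22}$. The factor-of-2 estimate is 16, and the band (\ref{band})
gives 165.

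At 240~GeV the return point $z=0.144$ is not asymptotic. We apply the constant
factor $2/\sqrt{0.144}$ to the integrals for $z_{\min}=0.1$ in~\cite{AVS,AV26}.
The second-order NLL estimate rises from $0.15\%$ to $1.2\%$ of the Born cross
section, and so covers the true value $0.53\%$. The third-order LL estimate
rises from $0.10\%$ to $0.28\%$, which is still below the true value $0.58\%$.

\section{Discussion}

The numerical comparison of three scales in~\cite{AVS} has been extended to an
analytic solution for every order. The FAC and PMS prescriptions coincide. The
scale they select optimizes the LL approximation, but it is locally the worst
choice for the NLL one whenever $w_n^2>0$. This happens for all $n\ge2$ in the
soft limit and for all such $n\ne3$ at small $z$.

The preference for $\mu_F\sim\sqrt s$ does not persist in radiative return to
small $z$. There the second order requires $\mu_F^2\sim s/z$, and the third
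requires $\mu_F^2\sim sz$. The large terms were attributed in~\cite{AVS} to
BFKL-like effects. In these two orders, the logarithms of $z$ in $zR_n$ at
fixed $s'$ come entirely from the lower limit $x^2m^2$ of the photon
virtuality. Iteration of the pole of the kernel, as in the QED tower
diagrams~\cite{tower}, begins at $\alpha^4$. Equation (\ref{gen}) accounts for
both effects.

The results have three limitations. First, they concern the LL, NLL and NNLL
coefficients, and no statement is made about lower powers of $L$. Second, the
endpoint laws and the coverage statement are asymptotic and are not uniform in
$n$. At intermediate $z$ one should use (\ref{closed}), and near a zero of
$c_{nn}$ scale variation is not a reliable guide. Third, subleading terms can
be numerically large. For example, (\ref{res}) gives
$c_{31}t/(c_{33}t^3)\simeq18KY/t^2\approx1.2$ for the $Z$ return at 3~TeV, and
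$R^\star$ does not contain this term. A precise third-order prediction at that
point needs the NNLL coefficient itself.

\section{Appendix}

The one-loop $\overline{\rm MS}$ kernels, initial conditions and coefficient
functions are~\cite{BNB,SS,HNM}
\begin{align*}
P&\equiv P^{(0)}_{ee}=\Bigl[\frac{1+x^2}{1-x}\Bigr]_+,\qquad
A\equiv P^{(0)}_{e\gamma}=x^2+(1-x)^2,\\
B&\equiv P^{(0)}_{\gamma e}=\frac{1+(1-x)^2}x,\qquad
P^{(0)}_{\gamma\gamma}=-b\,\delta(1-x),\\
d_e&=-\Bigl[\frac{1+x^2}{1-x}\bigl(1+2\ln(1-x)\bigr)\Bigr]_+,\qquad
d_\gamma=-B\,(1+2\ln x),\\
C_e&=8\Bigl[\frac{\ln(1-x)}{1-x}\Bigr]_+-4(1+x)\ln(1-x)
-2\frac{1+x^2}{1-x}\ln x+(4\zeta_2-8)\delta(1-x),\\
C_\gamma&=A\ln\frac{(1-x)^2}x+\frac12+3x-\frac72x^2 .
\end{align*}
At $t=0$ one has $D_{ee}=1+ad_e+O(a^2)$ and $D_{\gamma e}=ad_\gamma+O(a^2)$.

The two-loop kernels are taken from~\cite{FSR}. We write $P^{(1)}$ for the kernel
of $V$, $P^{(1)}+S$ for the $\Sigma\Sigma$ entry, and
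$A^{(1)}=P^{(1)}_{e\gamma}$, $B^{(1)}=P^{(1)}_{\gamma e}$. At large $N$,
\begin{align}\label{largeN}
P&=\tfrac32-2\ell, & d_e&=-2\ell^2+2\ell+2-2\zeta_2,\nonumber\\
C_e&=4\ell^2+8\zeta_2-8, &
P^{(1)}&=\tfrac{20}9\ell+\tfrac5{24}-\tfrac{13}3\zeta_2+6\zeta_3 .
\end{align}
Near $\omega=0$ the leading terms are
\begin{gather*}
P\simeq\bigl(\tfrac54-2\zeta_2\bigr)\omega,\quad d_e=O(\omega),\quad
A\simeq\tfrac23-\tfrac{13}{18}\omega,\quad B\simeq\frac2\omega,\quad
d_\gamma\simeq\frac4{\omega^2}-\frac2\omega,\\
C_e\simeq8\zeta_2-\tfrac72,\quad C_\gamma\simeq\tfrac19,\quad A^{(1)}\simeq1,\quad
S\simeq-B^{(1)}\simeq\frac{40}{9\omega},\quad
P^{(1)}_{\gamma\gamma}\simeq\frac4{3\omega}.
\end{gather*}

Of the NNLL input we need only the following pole orders at $\omega=0$.
\begin{itemize}
\item The three-loop singlet kernels have at most double poles, and the
non-singlet ones are regular. The double pole of the $\Sigma\Sigma$ entry is
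proportional to $C_A$ and is absent in QED~\cite{MVV}.
\item The two-loop Drell-Yan coefficient functions have at most simple poles.
The pole in the quark-gluon channel is proportional to $C_A$, so the $e\gamma$
function is regular~\cite{HNM,MB}.
\item The two-loop initial conditions have simple poles, as is seen from
Eqs.~(4.3)--(4.5) of~\cite{SS}. In the photon density the two terms
$\pm\frac{16}3\ln x/x$ cancel.
\end{itemize}

To derive (\ref{n23}), put $\Sigma=V+\chi$. Both $\chi$ and $G$ start at order
$a^2$. Through order $a^3$, and apart from the NNLL input,
\begin{gather*}
G'=a_t^2(B+a_tB^{(1)})V,\qquad
\chi'=a_tP\chi+a_t^2SV+2(A+a_tA^{(1)})G,\\
R=(V^2+V\chi)(1+a_tC_e)+2C_\gamma VG,\qquad V=1+a(Pt+d_e)+O(a^2).
\end{gather*}
The coefficients of $a^2$ and $a^3$ satisfy
\begin{align*}
G_2&=Bt+d_\gamma,\qquad \chi_2=ABt^2+(2Ad_\gamma+S)t,\\
G_3&=(b+P/2)Bt^2+(Bd_e+B^{(1)})t,\\
\chi_3'&=P\chi_2+S[(2b+P)t+d_e]+2AG_3+2A^{(1)}G_2 .
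\end{align*}
Dropping terms that are regular at $\omega=0$, we get
\begin{align*}
c_{22}&=AB,\qquad c_{21}=2Ad_\gamma+S+2C_\gamma B,\qquad c_{33}=\tfrac23bAB,\\
c_{32}&=3PAd_\gamma+bS+AB^{(1)}+A^{(1)}B+C_eAB+2bC_\gamma B .
\end{align*}
The six residues in $c_{32}$ are $10-16\zeta_2$, $\frac{80}{27}$,
$-\frac{80}{27}$, $2$, $\frac{32}3\zeta_2-\frac{14}3$ and $\frac8{27}$.

By the pole orders listed above, only $d_\gamma$ can produce a double pole in
$c_{20}$ or $c_{31}$. The relevant terms are $2C_\gamma d_\gamma$ and
$2(A^{(1)}+AC_e)d_\gamma$, respectively. Thus, at $z\to0$,
\begin{align}\label{res}
zc_{22}&\simeq\frac43, & zc_{21}&\simeq\frac{16}3Y-\frac{32}9, &
zc_{20}&=\frac89Y+O(1),\nonumber\\
zc_{33}&\simeq\frac{16}{27}, & zc_{32}&\simeq\frac{206}{27}-\frac{16}3\zeta_2, &
zc_{31}&=\frac{32}3KY+O(1).
\end{align}
Substitution into (\ref{inv}) gives (\ref{n23}). For $R^\star$, the pole part
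of the coefficient of $a^2t$ is that of $2Ad_\gamma$, which gives the second
line of (\ref{R2}).

\end{document}
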